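\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sM{\mathsf{M}}
\def\sR{\mathsf{R}}
\def\su{\mathsf{u}}
\def\sw{\mathsf{w}}
\def\tr{\mathrm{tr}\,}
\def\Sb{\Delta S_{\rm bulk}}
\def\Sa{\Delta S_{\rm area}}

\begin{document}

\begin{center}
{\Large\bf Time Evolution after Double Trace Deformation\\[2mm] at Finite Coupling}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve at finite coupling the nonlocal double trace quench of a CFT$_2$, which Miyaji studied at first order in the coupling $g$. At large $N$ the entanglement entropy of a half line is a quadratic polynomial in $g$ plus one integral of the logarithm of a quartic polynomial. All coefficients are fixed by the vacuum two point function. The second term is the bulk entropy, and it grows as $k\log|g|$ with an integer $k$ set by the light cones. This integer is largest in the common future of the insertions, where the first order entropy vanishes. For small insertions we find closed forms for the entanglement entropy and the integer Renyi entropies, and we extend the bulk entropy to multi trace deformations. Between the two light cones we determine the entropy at any coupling without assuming large $N$. We also compute the averaged null energy in the bulk to all orders. It is negative only in a window of couplings, which closes as the insertions shrink.
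\end{abstract}

\section{Introduction and Summary}

Coupling two spacelike separated operators can produce negative averaged null energy (ANE). Gao, Jafferis and Wall used this to make the wormhole of a two sided black hole traversable \cite{GJW}. Miyaji \cite{Miyaji} applied such a coupling to two points of a single CFT$_2$. At first order in $g$ he computed the bulk ANE, the entanglement entropy and the second Renyi entropy, and he found that the entropies evolve like shock waves. He proposed higher orders and triple trace deformations as open problems.

The related results that we know of do not cover finite $g$. The resummation of \cite{MSY} uses many fields, each weakly coupled. The entropy after a two sided coupling has been computed at leading order \cite{Dadras} and at second order \cite{AJ}. Bulk entropies of low lying states and of local quenches have been found in series expansions \cite{BIL,ALP}. For nonlocal multi trace sources, Haehl et al.\ \cite{Haehl} showed that the expansion in the source can break down. Exact relative entropies are known for free fields squeezed inside a wedge \cite{LLR,CFKM} and for quadratic perturbations of equilibrium states \cite{Pistolesi}. Here the unitary belongs neither to the region nor to its complement, which is why it changes the entropy.

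In this paper we treat the quench without expanding in $g$. Beyond first order the two operators must be smeared, and we call their size $\ep$. Our main result is the change of entanglement entropy at large $N$, for every $g$ and finite $\ep$:
\be
\Delta S_A=\Sa(g)+\frac12\int_0^1 ds\,\log D_s(g).
\ee
Here $\Sa$ is a quadratic polynomial and $D_s$ is the $4\times4$ determinant (\ref{D}). By large $N$ we mean the standard approximation in which $N\to\infty$ is taken first, $\cO$ is a generalized free field, and the relative entropy is that of this field \cite{JLMS,Haehl}.

In sections 2 and 3 we compute the ANE for boundary insertions and for bulk insertions. It is exactly quadratic in $g$. The linear term is finite, and its sign is opposite to that of the divergent term reported in \cite{Miyaji}. The most negative value scales as $\ep^{4\Delta+1}$ for boundary operators of dimension $\Delta$, and as $\ep^3$ for bulk operators.

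In section 4 we derive the main formula and find its strong coupling and small $\ep$ limits. We then treat two cases where the state is not Gaussian: multi trace deformations at large $N$, and the double trace deformation at finite central charge. The section ends with the Renyi entropies. Section 5 lists what remains open.

\section{Deformation by boundary local operators}

We take a free scalar $\Phi$ on global AdS$_3$, $ds^2=(-dt^2+d\rho^2+\sin^2\!\rho\,d\theta^2)/\cos^2\!\rho$, dual to a primary $\cO$ of dimension $\Delta>0$. As in \cite{Miyaji} we neglect back reaction and normalize
\be
\la\Phi(t,\rho,\theta)\cO(0,\theta')\ra=\frac1{2\pi}\Big(\frac{\cos\rho}{2[\cos(t-i0)-\sin\rho\cos(\theta-\theta')]}\Big)^{\Delta}.
\ee
Let $\eta\geq0$ be smooth, with support $[-1,1]$ and unit integral, and let $\hat\eta(\omega)=\int d\tau\,\eta(\tau)e^{i\omega\tau}$. We define
\be
X_a=\int\frac{d\tau}{\ep}\,\eta(\tau/\ep)\,\cO(\tau,\theta_a),\qquad
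C_{ab}=\la X_aX_b\ra,\qquad
m_p=\int_0^\infty d\omega\,\omega^{p-1}|\hat\eta(\omega)|^2,
\label{X}
\ee
with $\theta_1=\pi$ and $\theta_2=0$. For small $\ep$ the two operators commute. The deformation $H\to H+g\delta(t)X_1X_2$ applies the unitary $U=e^{-igX_1X_2}$ at $t=0$.

Put $F_a=\la\Phi X_a\ra$, $w_a={\rm Re}\,F_a$ and $u_a=i[X_a,\Phi]=2\,{\rm Im}\,F_a$. Since $u_a$ is a c-number, the commutator series stops after one step:
\be
U^\dagger\Phi U=\Phi+g(u_1X_2+u_2X_1).
\ee
Along a null geodesic with affine parameter $\lambda$, point splitting then gives, with $'=d/d\lambda$,
\be
\la T_{\lambda\lambda}\ra=\theta(t)\Big[2g(u_1'w_2'+u_2'w_1')+g^2\big(C_{22}u_1'^2+2C_{12}u_1'u_2'+C_{11}u_2'^2\big)\Big].
\ee

Consider the ray from $\theta=\pi$ to $\theta=0$ with $\tan\rho=|\lambda|$ and $t=t_c+\arctan\lambda$. We take $|t_c|<\pi/2$, which is the range $-\pi<t_0<0$ of \cite{Miyaji}. Before smearing,
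\be
F_1=\frac{[2(1-\sin t_c)(\lambda-\lambda_1-i0)]^{-\Delta}}{2\pi},\qquad
F_2=\frac{[2(1+\sin t_c)(\lambda_2-\lambda+i0)]^{-\Delta}}{2\pi},
\ee
where $\lambda_{1,2}=-\tan t_c\mp\sec t_c$. The ray crosses $t=0$ between $\lambda_1$ and $\lambda_2$. For small $\ep$, therefore, $u_1$ is supported at $t<0$ and $u_2$ at $t>0$, and
\be
\int d\lambda\,\la T_{\lambda\lambda}\ra=gE_1+g^2E_2,\qquad
E_1=-2\int d\lambda\,u_2w_1'',\qquad E_2=C_{11}\int d\lambda\,u_2'^2 .
\label{ANE}
\ee

To evaluate $E_1$, write $F_1=\int_0^\infty dq\,\varrho_1e^{-q\lambda}$ and $F_2=\int_0^\infty dq\,\varrho_2e^{q\lambda}$ in their spacelike regions. Wrapping the inverse Laplace contour around the cut of $F_2$ gives $\int d\lambda\,u_2e^{-q\lambda}=-2\pi\varrho_2(q)$. Hence
\be
E_1=4\pi\int_0^\infty dq\,q^2\varrho_1\varrho_2,\qquad
\varrho_{1,2}\big|_{\ep=0}=\frac{q^{\Delta-1}e^{-q|\lambda_{1,2}|}}{2\pi\Gamma(\Delta)[2(1\mp\sin t_c)]^\Delta}.
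\label{E1}
\ee
Smearing averages $\varrho_a$ over shifts of $t_c$, so $E_1$ stays positive. Its limit is
\be
\lim_{\ep\to0}E_1=\frac{\Gamma(2\Delta+1)}{2^{4\Delta+1}\pi\Gamma(\Delta)^2}\cos t_c .
\ee
This is finite, and negative ANE requires $g<0$. Both facts agree with the two sided calculations \cite{GJW,FGNR}. Reference \cite{Miyaji} reports instead a term $\propto-g/a^{2\Delta}$, with $a$ a regulator. For $\Delta<1$, that is what one obtains by integrating $u_2'w_1'$ only over $\lambda>\lambda_2+O(a^2)$. The wave front itself cancels this divergence.

The coefficient $E_2$ is dominated by the wave front. There an insertion at time $\tau$ has $F_2\simeq(2\pi)^{-1}[2(\tau-\xi+i0)]^{-\Delta}$, with $\xi=(1+\sin t_c)(\lambda-\lambda_2)$. We use $(y+i0)^{-\Delta}=e^{-i\pi\Delta/2}\Gamma(\Delta)^{-1}\int_0^\infty d\omega\,\omega^{\Delta-1}e^{i\omega y}$ and Parseval's identity. As $\ep\to0$,
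\be
C_{11}\simeq\frac{m_{2\Delta}}{2\pi\Gamma(2\Delta)\,\ep^{2\Delta}},\qquad
\int d\lambda\,u_2'^2\simeq\frac{(1+\sin t_c)\,m_{2\Delta+1}}{4^\Delta\pi\Gamma(\Delta)^2\,\ep^{2\Delta+1}} .
\ee
Thus the ANE is negative exactly for $-E_1/E_2<g<0$, and its minimum over $g$ is
\be
-\frac{E_1^2}{4E_2}\simeq-\frac{\Gamma(2\Delta)\Gamma(2\Delta+1)^2\,(1-\sin t_c)}{2^{6\Delta+3}\,\Gamma(\Delta)^2\,m_{2\Delta}\,m_{2\Delta+1}}\;\ep^{4\Delta+1}.
\ee
At fixed $g\neq0$ the ANE tends to $+\infty$ as $\ep\to0$. The same competition between a linear gain and a quadratic cost appears in Hotta's energy teleportation \cite{Hotta}.

\section{Deformation by bulk local operators}

We now replace $\cO(\tau,\theta_a)$ in (\ref{X}) by the HKLL operator $\Phi(\tau,\rho_0,\theta_a)$ \cite{HKLL}. Let $z$ be the hyperbolic cosine of the geodesic distance. For $z>1$ the propagator is
\be
\la\Phi\Phi\ra=\frac{(z+\sqrt{z^2-1})^{1-\Delta}}{4\pi\sqrt{z^2-1}}=\frac1{4\pi}\int_0^\infty dq\,I_{\Delta-1}(q)\,e^{-qz}.
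\ee
Between the ray and the two insertions we have $z_1=z_0+\alpha_1\lambda$ and $z_2=z_0-\alpha_2\lambda$, where
\be
z_0=\frac{\cos t_c}{\cos\rho_0},\qquad\alpha_{1,2}=\frac{\sin\rho_0\mp\sin t_c}{\cos\rho_0}.
\ee
For $|t_c|<\rho_0$ the ray crosses $t=0$ between the insertions, and $z_0>1$, $\alpha_a>0$. So (\ref{ANE}) and the first formula in (\ref{E1}) still hold, and
\be
\lim_{\ep\to0}E_1=\frac1{4\pi\alpha_1\alpha_2}\int_0^\infty dq\,q^2\,I_{\Delta-1}\Big(\frac q{\alpha_1}\Big)I_{\Delta-1}\Big(\frac q{\alpha_2}\Big)e^{-qz_0(1/\alpha_1+1/\alpha_2)} .
\ee
This is finite and positive. The singularities of the propagator at $z=\pm1$ are inverse square roots, so the estimates of section 2 apply with exponent $1/2$. They give $C_{11}\propto\ep^{-1}$ and $\int u_2'^2\propto\ep^{-2}$. The window of negative ANE therefore has width and depth of order $\ep^3$ for every $\Delta$.

\section{CFT analysis}

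We now work in Minkowski space with $\la\cO\cO\ra=|x|^{-2\Delta}$. The operators (\ref{X}) sit at $x_1=0$ and $x_2=L>2\ep$, and the state is $U|0\ra$. The region is $A=[x,\infty)$ at time $t>\ep$. We write $\cA$ for the algebra of its Rindler wedge and $\cA'$ for the commutant.

We keep the endpoint out of the strips $\big||x-x_a|-t\big|\leq\ep$. Each $X_a$ then belongs to $\cA$, or belongs to $\cA'$, or is timelike to the endpoint. The dimensionless coupling is
\be
\gamma=g\,C_{11}=\frac{m_{2\Delta}}{\Gamma(2\Delta)}\frac{g}{\ep^{2\Delta}} .
\ee

\subsection{Entanglement entropy}

The entropy change is
\be
\Delta S_A=\Delta K-S_{\rm rel},\qquad K=2\pi\int_x^\infty dx'\,(x'-x)\,T_{00}(t,x'),
\label{def}
\ee
where $\Delta K$ is the change of $\la K\ra$ and $S_{\rm rel}$ is the entropy relative to the vacuum on $\cA$.

We start with $\Delta K$. In the coordinates $w^\pm=x'-x\pm(t'-t)$ the Ward identity reads
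\be
i[K,\cO]=2\pi\Big[\theta(w^+)\Big(w^+\partial_++\frac\Delta2\Big)-\theta(w^-)\Big(w^-\partial_-+\frac\Delta2\Big)\Big]\cO .
\label{ward}
\ee
So $Y_a=i[K,X_a]$ is linear in $\cO$ and has the same support as $X_a$. We integrate $\partial_g(U^\dagger KU)=-U^\dagger(Y_1X_2+X_1Y_2)U$, using that $[X_a,Y_a]$ is a c-number at large $N$:
\be
\Delta K=-g\la Y_1X_2+X_1Y_2\ra-\frac{ig^2}2\big(C_{22}[X_1,Y_1]+C_{11}[X_2,Y_2]\big).
\label{K}
\ee
As $\ep\to0$ the linear term becomes the result of \cite{Miyaji}, up to an overall $2\pi$ in the normalization of $T_{00}$. For example it equals $-4\pi g\Delta\,t/L^{2\Delta+1}$ between the light cones, and it vanishes in their common future.

To find $S_{\rm rel}$, consider first finitely many oscillators. For a complex linear combination $\phi$ of their coordinates and momenta, define
\be
Q_s(\phi)=s\la\phi^\dagger\phi\ra+\bar s\la\phi\phi^\dagger\ra,\qquad \bar s=1-s,\quad 0<s<1,
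\ee
using connected correlators. In its normal modes a Gaussian state has occupation numbers $\nu_i$, and $Q_s$ has eigenvalues $\nu_i+s$ and $\nu_i+\bar s$. We have
\be
(\nu+1)\log(\nu+1)-\nu\log\nu=1+\frac12\int_0^1ds\,\log[(\nu+s)(\nu+\bar s)] .
\label{one}
\ee
Let $Q_s^0$ belong to a reference state with all $\nu_i>0$, and put $1+T_s=(Q_s^0)^{-1}Q_s$. For two centered Gaussian states,
\be
\Delta S=\frac12\int_0^1ds\,\log\det(1+T_s),\qquad
S_{\rm rel}=\frac12\int_0^1ds\,\tr T_s-\Delta S .
\label{finite}
\ee
The first equation holds because $\det Q_s$ is invariant under canonical transformations. In the second, the integral is $\sum_i\delta\la a_i^\dagger a_i\ra\log(1+1/\nu_i)$, which is the change of modular energy. These formulas are a form of the usual resolvent representation \cite{CH}. A determinant lemma was used for a rank one change of a fermionic state in \cite{compact}.

Now return to the field. Let $\kappa$ be $2\pi$ times the boost generator about the endpoint, acting on one particle states, and let $J$ be the antiunitary reflection through the endpoint. Then $J\kappa J=-\kappa$. Let $\cL$ be the space of linear fields of the wedge. By the Bisognano--Wichmann theorem \cite{BW}, $\phi\mapsto\phi|0\ra$ identifies $\cL$ with the domain of $e^{-\kappa/2}$, and $\phi^\dagger|0\ra=Je^{-\kappa/2}\phi|0\ra$. In the vacuum, therefore,
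\be
Q^0_s(\phi)=\|\xi\|^2,\qquad\xi=R^{-1/2}\phi|0\ra,\qquad R=\frac1{s+\bar se^{-\kappa}},
\ee
and $\xi$ ranges over the whole one particle space. With $f_a=X_a|0\ra$, define
\be
\su_a=-iR^{1/2}(1-e^{-\kappa/2}J)f_a,\qquad\sw_a=R^{1/2}(s+\bar se^{-\kappa/2}J)f_a .
\ee
Both $R^{1/2}$ and $R^{1/2}e^{-\kappa/2}$ are bounded, so these vectors exist wherever $X_a$ is located. They satisfy
\be
i[X_a,\phi]=\la\su_a|\xi\ra,\qquad s\la X_a\phi\ra+\bar s\la\phi X_a\ra=\la\sw_a|\xi\ra .
\label{uw}
\ee

Write $U=\exp(-\frac i2X_aG_{ab}X_b)$ with $G=\left(\begin{smallmatrix}0&g\\g&0\end{smallmatrix}\right)$. Inserting $U^\dagger\phi U=\phi+i[X_a,\phi]G_{ab}X_b$ in $Q_s$ gives
\be
T_s=|\su_a\ra G_{ab}\la\sw_b|+|\sw_a\ra G_{ab}\la\su_b|+|\su_a\ra(GCG)_{ab}\la\su_b| ,
\label{T}
\ee
which has rank at most four. We introduce the $2\times2$ matrices
\be
\sA_{ab}=\la\su_a|\su_b\ra,\qquad\sB_{ab}=\la\su_a|\sw_b\ra,\qquad\sM_{ab}=C_{ab}-\la\sw_a|\sw_b\ra .
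\ee
They depend on $s$ but not on $g$. Appendix A expresses them through the two point function. Sylvester's identity gives
\be
D_s:=\det(1+T_s)=\det\left[1+\begin{pmatrix}\sA&\sB\\\sB^\dagger&C-\sM\end{pmatrix}\begin{pmatrix}GCG&G\\G&0\end{pmatrix}\right].
\ee
Subtracting the second block column, multiplied by $CG$, from the first, we obtain
\be
D_s(g)=\det\begin{pmatrix}1+\sB G&\sA G\\-\sM G&1+\sB^\dagger G\end{pmatrix}.
\label{D}
\ee

It remains to show that (\ref{finite}) survives the continuum limit. The commutator is nondegenerate on $\cL$, since $\kappa$ has no zero mode. Choose any increasing sequence of finite sets of oscillators whose spans $V$ have dense union in $\cL$. The vacuum is faithful on each of them. On $V$, equation (\ref{finite}) holds with $T_s$ replaced by its compression $T^V_s$, and $T_s^V\to T_s$ in trace norm for each $s$.

We need two integrable bounds. Let $s_*=\min(s,\bar s)$. In any state,
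\be
2s_*Q_{1/2}\leq Q_s\leq2Q_{1/2}.
\label{comp}
\ee
On the space of all linear fields, the map $\phi\mapsto U^\dagger\phi U$ and its inverse are bounded in the norm given by $Q^0_{1/2}$. So $\Lambda^{-1}Q^0_{1/2}\leq Q_{1/2}\leq\Lambda Q^0_{1/2}$, with $\Lambda$ depending only on $\gamma$. The eigenvalues of $1+T_s^V$ thus lie between $s_*/\Lambda$ and $\Lambda/s_*$, and
\be
|\log\det(1+T^V_s)|\leq4\log(\Lambda/s_*).
\label{dom}
\ee
For the trace we use $\|\sw_a\|^2\leq C_{aa}$, which follows from (\ref{uw}), together with $\int_0^1R\,ds=\kappa/(1-e^{-\kappa})$. The latter gives
\be
\frac12\int_0^1ds\,\|\su_a\|^2=\la f_a|\frac\kappa{1-e^{-\kappa}}|f_a\ra-{\rm Re}\,\la f_a|\frac\kappa{2\sinh(\kappa/2)}|Jf_a\ra ,
\label{intA}
\ee
which is finite because $\eta$ is smooth.

Both integrals in (\ref{finite}) now converge by dominated convergence. On the other hand, relative entropies on increasing algebras converge to the relative entropy on the algebra they generate (martingale convergence, Corollary 5.12 of \cite{OP}). We conclude that, for every real $g$,
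\be
\boxed{\;\Delta S_A=\Sa+\Sb,\qquad\Sb=\frac12\int_0^1ds\,\log D_s(g),\;}
\label{main}
\ee
where, with $\Delta K$ given by (\ref{K}),
\be
\Sa=\Delta K-\int_0^1ds\,\Big[{\rm Re}\,\tr(\sB G)+\frac12\tr(\sA GCG)\Big].
\label{area}
\ee

The term $\Sb$ is the limit of the entropy difference of the oscillators $V$, and it does not depend on how they are chosen. In a holographic theory they are the modes of $\Phi$ in the entanglement wedge, and $\Sa$ is the shift of ${\rm Area}/4G_N$ \cite{FLM,JLMS}. The derivation of $\Sb$ used only that the $X_a$ are commuting linear fields. It therefore also covers bulk insertions, and any number of insertions with a real symmetric $G$.

As a check, let $X_1\in\cA'$ and $X_2\in\cA$. Then $\su_1=0$, $\sw_1=R^{1/2}f_1$ and $\su_2=-iR^{1/2}(1-e^{-\kappa})f_2$. The integral in (\ref{area}) becomes $ig\la f_2|\kappa|f_1\ra+g^2C_{11}\la f_2|\kappa|f_2\ra$, which equals (\ref{K}). So $\Sa=0$, as expected when no signal has reached the minimal surface.

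\subsection{Strong coupling}

Let $n_A$ be the number of insertions with $x_a+t>x$, and $n_{\bar A}$ the number with $x_a-t<x$. They count the insertions whose causal future meets $A$ and its complement $\bar A$. We define
\be
k=\min(n_A,n_{\bar A}).
\label{k}
\ee

By (\ref{uw}), $c^\dagger\sA c$ vanishes only if $c_aX_a$ commutes with $\cL$. Also $c^\dagger\sM c=\min_{\phi\in\cL}Q_s^0(c_aX_a-\phi)$, which vanishes only if $c_aX_a\in\cL$.

Take a nonzero combination of the $n_A$ insertions, and the rightmost insertion that occurs in it. Its right moving wave front passes through the wedge at points spacelike to the other insertion. Its commutator with $\cO$ is nonzero there. Indeed the support of the unsmeared commutator reaches the light cone, and the endpoints of supports add under convolution with $\eta$ (Titchmarsh's theorem). So $\sA$ is positive definite on these $n_A$ insertions. The same argument in the opposite wedge shows that $\sM$ is positive definite on the $n_{\bar A}$ insertions.

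If $X_a\in\cA'$, row $a$ of $\sA$ and of $\sB$ vanishes. If $X_a\in\cA$, column $a$ of $\sM$ vanishes, and so does $\sB_{ba}=i[X_b,X_a]$. Hence $D_s=1$ for $k=0$. In the other cases (\ref{D}) reduces to
\begin{align}
k=1:&\quad D_s=|1+g\sB_{21}|^2+g^2\sA_{22}\sM_{11},\\
k=2:&\quad D_s=g^4\det\sA\,\det\!\big[\sM+(\sB+G^{-1})^\dagger\sA^{-1}(\sB+G^{-1})\big]\geq g^4\det\sA\,\det\sM .
\end{align}
So $D_s$ has degree exactly $2k$, with a positive leading coefficient $d_s$.

From (\ref{comp}) we get $\frac12\sA(\frac12)\leq\sA(s)\leq\sA(\frac12)/2s_*$ and $2s_*\sM(\frac12)\leq\sM(s)\leq C$. For $|g|\geq1$ these bound $|\log(D_s/g^{2k})|$ by a constant times $1+|\log s_*|$. Dominated convergence gives
\be
\Sb=k\log|g|+\frac12\int_0^1ds\,\log d_s+o(1),\qquad|g|\to\infty .
\label{stair}
\ee
At strong coupling the shock wave is thus a staircase. For $t>L/2+\ep$ the integer $k$ takes the values $0,1,2,1,0$ as the endpoint moves along the line. The top step is the common future, where the first order entropy is zero.

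\subsection{Small insertions}

Next we send $\ep\to0$ at fixed $\gamma$, $t$, $x$ and $L$. From here on we normalize $C_{aa}=1$, so that $U=e^{-i\gamma X_1X_2}$.

Translate $x_a$ to the origin and rescale lengths by $1/\ep$. Then $f_a$ becomes a fixed vector. Its energy $E$ and velocity $v=P/E$ have the distribution
\be
E^{2\Delta-1}|\hat\eta(E)|^2dE\times(1-v^2)^{\Delta-1}dv ,
\ee
up to normalization. We denote averages in this distribution by a bar, so that $\overline E=m_{2\Delta+1}/m_{2\Delta}$. The other insertion moves to infinity and its vector tends weakly to zero.

In this frame $\ep\kappa/2\pi$ equals $E(x_a+vt-x)$ plus $\ep$ times a fixed boost generator. The Poincar\'e transformations that it generates converge to translations, and the limiting generator has no zero mode. Hence the projectors $\Pi_\pm$ on $\pm\kappa>\ep^{-1/2}$ converge strongly to those on $\pm(x_a+vt-x)>0$. It follows that
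\be
\la f_a|\Pi_+|f_b\ra\to p_a\delta_{ab},\qquad\la f_a|\Pi_-|f_b\ra\to(1-p_a)\delta_{ab},
\label{proj}
\ee
where
\be
p_a=\frac{\Gamma(\Delta+\frac12)}{\sqrt\pi\,\Gamma(\Delta)}\int_{-1}^1dv\,(1-v^2)^{\Delta-1}\,\theta(x_a+vt-x).
\ee
This is the probability that a quantum emitted by $X_a$ is found in $A$, as in the quasiparticle pictures of \cite{NNT,CDDS}.

The triple $(R,\,e^{-\kappa/2}R,\,e^{-\kappa}R)$ tends to $(1/s,0,0)$ as $\kappa\to+\infty$ and to $(0,0,1/\bar s)$ as $\kappa\to-\infty$. With $p={\rm diag}(p_a)$ we find
\be
\sA\to\frac p{s\bar s},\qquad\sB\to0,\qquad\sM\to1-p,
\label{lim}
\ee
and so
\be
D_s\to\Big(1+\frac{\gamma^2p_1(1-p_2)}{s\bar s}\Big)\Big(1+\frac{\gamma^2p_2(1-p_1)}{s\bar s}\Big).
\ee
The bound (\ref{dom}) is uniform in $\ep$, and (\ref{one}) evaluates the integral:
\be
\lim_{\ep\to0}\Sb=\sigma\big(\gamma^2p_1(1-p_2)\big)+\sigma\big(\gamma^2p_2(1-p_1)\big).
\label{closed}
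\ee
Here $\sigma(y)=(\nu+1)\log(\nu+1)-\nu\log\nu$, with $\nu\geq0$ defined by $\nu(\nu+1)=y$. At small $\gamma$ this behaves as $\gamma^2\log\gamma^{-2}$, a non-analyticity of the kind found in \cite{Haehl}.

In $\Sa$ we keep the terms of order $1/\ep$. In (\ref{ward}), $\partial_\pm$ acts as $\pm i(E\mp P)/2\ep$. With $y_+=\max(y,0)$ this gives
\be
\ep\,\Delta K\to\pi\gamma^2\overline E\sum_a\big[(x_a-x-t)_++(x_a-x+t)_+\big].
\ee
Expression (\ref{intA}) equals $\la f_a|\kappa_+|f_a\ra+O(1)$. Since $\ep\kappa$ has bounded second moment, $\ep$ times this tends to $2\pi\overline E\;\overline{(x_a+vt-x)_+}$. The other terms in (\ref{area}) are $o(1/\ep)$, because $|\sB_{ab}|^2\leq\sA_{aa}$ and $C_{12}\to0$. Therefore
\be
\lim_{\ep\to0}\ep\,\Sa=\pi\gamma^2\frac{m_{2\Delta+1}}{m_{2\Delta}}\sum_a\Big(t-\overline{|x_a+vt-x|}\Big)_+ .
\label{linear}
\ee
Each term is positive exactly inside the corresponding light cone. In the common future the total entropy thus grows linearly at late times. The first order term of \cite{Miyaji} is of order $\gamma(\ep/L)^{2\Delta}$ and drops out of this limit.

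\subsection{Multi trace deformation}

Let $U=e^{-i\cV(X_1,\dots,X_r)}$, where $\cV$ is a real polynomial and the insertions are at distinct points. The state is no longer Gaussian. We compare it with the Gaussian state $\rho^G$ that has the same first and second moments. This is a density matrix on Fock space, since only $r$ oscillators are excited. For a finite set $V$ of oscillators \cite{GPB},
\be
S(\rho_V)=S(\rho^G_V)-\cN(V),\qquad\cN(V)=S_{\rm rel}(\rho_V\|\rho_V^G).
\label{NG}
\ee
We will match both terms to a model of $2r$ oscillators. Its coordinates $y_a,z_a$ have unit vacuum variance, the region consists of the $y$ oscillators, and $X_a=\sqrt{p_a}\,y_a+\sqrt{1-p_a}\,z_a$.

For the first term, use $U^\dagger\phi U=\phi+i[X_a,\phi]\,\partial_a\cV$. Wick's theorem gives (\ref{T}) with $G_{ab}=\la\partial_a\partial_b\cV\ra$, except that $GCG$ is replaced by the covariance matrix of the $\partial_a\cV$. That matrix is bounded and at least $GCG$, so a bound of the form (\ref{dom}) still holds. The Gaussian entropy difference therefore converges as $V$ grows. It converges again as $\ep\to0$, to the value determined by (\ref{lim}). The matrices in (\ref{lim}) are exactly those of the model.

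The second term increases to $\cN(\cA)$ by martingale convergence. This is finite, being at most the value for all $r$ excited oscillators. So $\Sb$ again exists and does not depend on the choice of $V$.

To find the limit of $\cN(\cA)$, let $e_a^\pm$ be the normalized vectors $\Pi_\pm f_a$, omitting those whose norm tends to zero. The field in $\cL$ with $\phi|0\ra=e^+_a$ is $a^\dagger(e_a^+)+a(Je^{-\kappa/2}e_a^+)$, and its second term is exponentially small. These fields and their adjoints form a set of oscillators $V_+$ in $\cA$. In the same way the $e_a^-$ give oscillators $V_-$ in $\cA'$. Monotonicity of relative entropy gives
\be
\cN(V_+)\leq\cN(\cA)\leq\cN(\text{commutant of }V_-).
\ee
The two outer quantities involve at most $5r$ oscillators, since all others are in the vacuum in both states. By (\ref{proj}) the $e_a^\pm$ become orthonormal, and $f_a-\sqrt{p_a}e_a^+-\sqrt{1-p_a}e_a^-\to0$. So on both sides the reduced state converges, in trace norm and in its first two moments, to that of the $y$ oscillators, times a vacuum factor. The entropy of finitely many oscillators is continuous at bounded mean occupation number \cite{Winter}. By (\ref{NG}) both bounds tend to the value in the model.

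We conclude that $\lim_{\ep\to0}\Sb$ is the entanglement entropy between $y$ and $z$ in the wave function
\be
\Psi(y,z)\propto\exp\Big[-i\cV\big(\sqrt{p_a}\,y_a+\sqrt{1-p_a}\,z_a\big)-\frac{y^2+z^2}4\Big].
\label{Psi}
\ee

As an application take $\cV=\gamma X_1X_2X_3$ with $|\gamma|$ large, and define $k$ by (\ref{k}). The phase depends on $n_A$ of the $y_a$ and on $n_{\bar A}$ of the $z_a$. Each of these oscillators has unit position variance and momentum variance $O(\gamma^2)$. Subadditivity then bounds the entropy by $k\log|\gamma|+O(1)$.

For a lower bound, order the insertions from left to right. Up to nonzero factors, the mixed Hessian of the phase consists of the last $n_A$ rows and the first $n_{\bar A}$ columns of
\be
\begin{pmatrix}0&X_3&X_2\\X_3&0&X_1\\X_2&X_1&0\end{pmatrix}.
\ee
Since $n_A+n_{\bar A}\geq3$, this block has rank $k$ wherever $X_1X_2X_3\neq0$. Cut $\Psi$ off smoothly to a compact subset of that set, with $L^2$ error at most $\delta$. By H\"ormander's estimate \cite{Hormander}, an oscillatory kernel with smooth compactly supported amplitude and mixed Hessian of rank $k$ has operator norm at most $c_\delta|\gamma|^{-k/2}$. So the largest $d=\lfloor\delta^2|\gamma|^k/c_\delta^2\rfloor$ Schmidt weights of $\Psi$ sum to at most $4\delta^2$. Every other weight is at most $1/d$, and the entropy is at least $(1-4\delta^2)\log d$. Since $\delta$ is arbitrary,
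\be
\lim_{\ep\to0}\Sb=\big(k+o(1)\big)\log|\gamma| .
\ee
The triple trace deformation therefore produces the staircase (\ref{k}) as well, with steps up to $k=3$.

\subsection{Finite central charge}

When the endpoint lies between the light cones, $t+\ep<x<L-t-\ep$, we can drop the large $N$ limit. We take any unitary CFT with a unique vacuum, in which the $X_a$ are self-adjoint local operators. Then $X_1\in\cA'$ and $X_2\in\cA$. Let $\mu$ be the vacuum probability distribution of the normalized $X_a$. By scale invariance it does not depend on $\ep$.

We compute the left side of (\ref{def}) directly, with a cutoff. We assume that a cutoff exists in the following sense: $\cA$ is generated by increasing type I factors that contain $X_2$ and have finite vacuum entropy. For each of them the Hilbert space factorizes, with $X_1$ and $X_2$ acting on different factors.

We first need an estimate that is uniform in the cutoff. The method is that of \cite{CLVV}. Let $Z_1,Z_2$ be self-adjoint operators on the two factors, and evolve a pure state by $e^{-i\gamma Z_1Z_2}$. In finite dimensions, with Schmidt weights $\pi_i$,
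\be
\frac{dS}{d\gamma}=\sum_{ij}\sqrt{\pi_i\pi_j}\,\log\frac{\pi_j}{\pi_i}\;{\rm Im}\big[(Z_1)_{ij}(Z_2)_{ij}\big].
\ee
We use $\sqrt{\pi_i\pi_j}\,|\log(\pi_j/\pi_i)|\leq\pi_i+\pi_j$ and the Cauchy--Schwarz inequality. Since $\la Z_a^2\ra$ is conserved,
\be
|\Delta S|\leq2|\gamma|\,\la Z_1^2\ra^{1/2}\la Z_2^2\ra^{1/2}.
\label{rate}
\ee
This extends to any state of finite entropy. For $Z_a$ with finitely many eigenvalues, truncate the Schmidt decomposition and use lower semicontinuity of the entropy. This gives the upper bound on $\Delta S$. Approximating general $Z_a$ by step functions preserves it for the same reason. Reversing the evolution gives the lower bound.

Now choose a function $\zeta$ with finitely many values, such that $Z_a=\zeta(X_a)$ satisfies $\la(X_a-Z_a)^2\ra\leq\delta^2$. The three terms in
\be
X_1X_2=Z_1Z_2+(X_1-Z_1)X_2+Z_1(X_2-Z_2)
\ee
commute. By (\ref{rate}), replacing $X_a$ by $Z_a$ changes $\Delta S_A$ by at most $2|\gamma|\delta(2+\delta)$, for every cutoff and every $\ep$.

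Let $Z_1$ take the value $b$ with probability $\mu_b$, and let $\rho_b$ be the vacuum state of the region conditioned on this value. After the quench the state is $\rho^\gamma=\sum_b\mu_b\rho_b^\gamma$, with $\rho_b^\gamma=e^{-i\gamma bZ_2}\rho_be^{i\gamma bZ_2}$. Since $S(\rho_b^\gamma)=S(\rho_b)$,
\be
\Delta S_A=\chi_\gamma-\chi_0,\qquad\chi_\gamma=\sum_b\mu_b\,S_{\rm rel}(\rho^\gamma_b\|\rho^\gamma).
\ee
Both terms are bounded and have martingale limits. Letting $\delta\to0$ shows that $\Delta S_A$ has a continuum limit for the original quench, independent of the cutoff.

To take $\ep\to0$, first rescale about $x_1$. Then $Z_1$ is fixed, and the algebras $\cA$ decrease with only the scalars in common. So $\rho_b$ approaches the vacuum in norm on $\cA$. Otherwise some sequence of bounded operators would distinguish the two states, while any weak limit point of it is a scalar. Now $\chi_\gamma$ is the mutual information with a finite classical variable. It is norm continuous, uniformly in the size of the quantum system \cite{Winter}. We may therefore replace each $\rho_b$ by the vacuum, which makes $\chi_0=0$.

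Next rescale about $x_2$. Then $Z_2$ is fixed, and $\cA$ increases to the algebra of all bounded operators. By martingale convergence, $\chi_\gamma$ tends to the entropy of the mixture of the pure states $e^{-i\gamma bZ_2}|0\ra$. This is the entanglement entropy of the function $e^{-i\gamma\zeta(y)\zeta(z)}$ in $L^2(\mu)\otimes L^2(\mu)$. Removing $\zeta$ with (\ref{rate}), we obtain
\be
\lim_{\ep\to0}\Delta S_A=-{\rm Tr}_{L^2(\mu)}\,\hat\rho\log\hat\rho,\qquad\hat\rho(y,y')=\la0|e^{-i\gamma(y-y')X_1}|0\ra .
\label{finitec}
\ee
So at any central charge and any coupling the entropy forms a plateau between the light cones. Its height is nonnegative and even in $\gamma$. It depends on the theory only through the distribution of one smeared operator. For Gaussian $\mu$ it equals $\sigma(\gamma^2)$, in agreement with (\ref{closed}) at $p_1=0$, $p_2=1$.

\subsection{Renyi entanglement entropy}

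We return to large $N$ and take an integer $n\geq2$. The replica surface $\Sigma_n$ consists of half planes $l=0,\dots,2n-1$ around the endpoint. The even ones carry $U^\dagger$ and the odd ones carry $U$. On half plane $l$ we shift $t'\to t'-i(-1)^l0$ and take $\mp\arg w^\pm\in[l\pi,(l+1)\pi]$. The map $w\to w^{1/n}$ gives
\be
\la\cO(w_1)\cO(w_2)\ra_{\Sigma_n}=\prod_\pm\Big[2n\sqrt{w_1^\pm w_2^\pm}\,\sinh\frac{\log w_1^\pm-\log w_2^\pm}{2n}\Big]^{-\Delta},
\label{two}
\ee
with phases continued from Euclidean signature. The same map shows that higher correlators obey Wick's theorem.

Let $\mathbf C$ be the $4n\times4n$ matrix $\la X_a^{(l)}X_b^{(l')}\ra_{\Sigma_n}$, and let $\mathbf G=\bigoplus_l(-1)^lG$. The connected diagrams of $\la\exp(\frac i2X\mathbf GX)\ra$ are rings, and they sum to $\sum_{j\geq1}\tr(i\mathbf{GC})^j/2j$. Hence
\be
\Delta S^{(n)}_A=\frac1{2(n-1)}\log\det(1-i\mathbf{GC}).
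\label{renyi}
\ee
The series converges at small coupling. At larger coupling we define its sum by continuing (\ref{renyi}) along the real axis.

As $\ep\to0$ at fixed $\gamma$, an entry of $\mathbf C$ tends to one if both factors in (\ref{two}) become singular. Otherwise it is $O(\ep^\Delta)$. For $X_a\in\cA$ both $w^\pm$ are positive, so the copies on half planes $2j-1$ and $2j$ coincide. For $X_a\in\cA'$ both are negative, so the copies on $2j$ and $2j+1$ coincide. For a timelike insertion $w^+$ and $w^-$ have opposite signs, and no two different copies coincide.

Thus $\mathbf C$ becomes the covariance of real unit Gaussian variables, independent apart from these identifications. If both insertions are timelike, each half plane contributes $(1+\gamma^2)^{-1/2}$ to the replica correlator. If one is timelike, integrating out its copies leaves $n$ factors $\la e^{-\gamma^2y^2}\ra=(1+2\gamma^2)^{-1/2}$. Between the light cones a discrete Fourier transform gives
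\be
\Big\la e^{i\gamma\sum_jy_j(z_j-z_{j+1})}\Big\ra=\prod_{j=0}^{n-1}\Big(1+4\gamma^2\sin^2\frac{\pi j}n\Big)^{-1/2}=\frac1{(\nu+1)^n-\nu^n},\qquad\nu(\nu+1)=\gamma^2 .
\ee
If both insertions are spacelike and on the same side, the phases cancel. All limiting determinants are positive for real $\gamma$, so for small $\ep$ the continuation meets no zero. The result is
\be
\lim_{\ep\to0}\Delta S_A^{(n)}=\frac1{n-1}\times\begin{cases}
0&\text{$x<-t$ or $x>L+t$,}\\
\log[(\nu+1)^n-\nu^n]&\text{between the light cones,}\\
\frac n2\log(1+2\gamma^2)&\text{inside exactly one light cone,}\\
n\log(1+\gamma^2)&\text{inside both light cones.}
\end{cases}
\ee
The Renyi entropies are piecewise constant at every coupling. The second line continues to $\sigma(\gamma^2)$ at $n=1$, which is an independent check of (\ref{closed}). The last two lines have a pole at $n=1$, as also happens for local operator quenches at large $N$ \cite{CNT}. The pole occurs exactly where (\ref{linear}) makes the entanglement entropy diverge as $\ep\to0$.

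\section{Outlook}

We have computed the null energy and the entropies after the nonlocal quench without expanding in $g$. The features of the first order solution that depend on the sign of $g$ disappear for small insertions at fixed $\gamma$. The entropy becomes even in the coupling, and it is nonzero in the common future.

Our results inside the light cones take $N\to\infty$ first. We expect back reaction to slow the growth (\ref{linear}) once $t/\ep$ is comparable to the central charge, and we have not computed that crossover. It would require an extension of (\ref{finitec}) to timelike insertions. Another open case is a coupling that stays on for a finite time. There $T_s$ has infinite rank, and (\ref{D}) should become a Fredholm determinant.

\appendix

\section{Modular kernels}

Define $\sR_{ab}(s)=\la f_a|R|f_b\ra$ and $\tilde\sR_{ab}(s)=\la f_a|e^{-\kappa/2}R|Jf_b\ra$, and let $\sR'=\sR(\bar s)^T$. From $J\kappa J=-\kappa$ we get $\la Jf_a|e^{-\kappa}R|Jf_b\ra=\sR'_{ab}$. Therefore
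\begin{align}
\sA&=\sR+\sR'-\tilde\sR-\tilde\sR^\dagger,\\
\sB&=i\big(s\sR-\bar s\sR'+\bar s\tilde\sR-s\tilde\sR^\dagger\big),\\
\sM&=C-s^2\sR-\bar s^2\sR'-s\bar s\,(\tilde\sR+\tilde\sR^\dagger).
\end{align}
With $\beta=\log(s/\bar s)$, the Fourier transforms of $\tanh$ and $1/\cosh$ give
\be
R=\frac1{2s}\Big[1+\int_{-\infty}^\infty d\tau\,\frac{\sin[(\kappa+\beta)\tau]}{\sinh\pi\tau}\Big],\qquad
e^{-\kappa/2}R=\frac1{2\sqrt{s\bar s}}\int_{-\infty}^\infty d\tau\,\frac{e^{i(\kappa+\beta)\tau}}{\cosh\pi\tau}.
\ee
The operators that appear here act geometrically:
\be
e^{i\kappa\tau}\cO(w^+,w^-)|0\ra=\cO(e^{2\pi\tau}w^+,e^{-2\pi\tau}w^-)|0\ra,\qquad J\cO(w^+,w^-)|0\ra=\cO(-w^+,-w^-)|0\ra .
\ee
So each entry of $\sA$, $\sB$ and $\sM$ is an integral, along a boost orbit, of the smeared Wightman function $[(x'-x'')^2-(t'-t''-i0)^2]^{-\Delta}$.

\end{document}
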